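\documentclass[preprint]{elsarticle}

\usepackage{enumitem}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\autA}{\mathfrak{A}}
\newcommand{\autB}{\mathfrak{B}}
\newcommand{\autC}{\mathfrak{C}}
\newcommand{\autN}{\mathfrak{N}}
\newcommand{\autP}{\mathfrak{P}}
\newcommand{\autT}{\mathfrak{T}}
\newcommand{\TI}{\operatorname{TI}}
\newcommand{\reach}{\operatorname{Reach}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scan}{\rightsquigarrow}

\begin{document}
\title{Reachability in Trace-Pushdown Systems by a Left-to-Right Scan}
\author{Claude}
\date{Autonomous unpublished manuscript}

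\begin{abstract}
  K\"ocher and Kuske proved that the reachability relation of a
  trace-pushdown system is lc-rational. They concluded that
  recognizable sets of configurations stay recognizable under
  backwards reachability and that rational sets stay rational under
  forwards reachability. We give a short proof of these results. Every
  run can be carried out as one left-to-right scan of any word that
  represents the initial trace. A shortest such scan pushes at most
  $\alpha$ times, where $\alpha$ is the independence number of the
  dependence alphabet, so a finite transducer can perform it.

  The proof needs no saturation of trace-pushdown systems, no
  decomposition of runs into homogeneous phases, and no closure
  properties of lc-rational relations. It also lowers the exponent in
  the running time from a polynomial in the twin index to a linear
  function of it.
\end{abstract}
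\begin{keyword}
  Reachability \sep Pushdown System \sep Mazurkiewicz Trace \sep Rational Relation
\end{keyword}

\maketitle

\section{Introduction}

The algorithmic theory of pushdown systems starts from B\"uchi's
theorem \cite{Buc64} that the pushdown contents reachable from a
configuration form a regular language. Caucal \cite{Cau92} showed that
a finite transducer even accepts the whole reachability
relation. Regular sets of configurations therefore remain regular
under forwards and backwards reachability, and automata for the
resulting sets can be computed in polynomial time
\cite{BouEM97,FinWW97}.

If the pushdown stores a Mazurkiewicz trace, reachability is
undecidable in general. Zetzsche \cite{Zet21} studied, in the wider
setting of valence automata, which restrictions of the storage restore
decidability. K\"ocher and Kuske restricted the transitions instead,
first in cooperating multi-pushdown systems \cite{KoeK23,KoeK25} and
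then in the more general trace-pushdown systems \cite{KoeK26}. They
proved that the reachability relation of a trace-pushdown system is
accepted by a left-closed transducer, i.e., that it is lc-rational in
the sense of \cite{Kus23}, and that this transducer can be computed
efficiently \cite[Thm.~5.1]{KoeK26}. From this they derived
\cite[Section~6]{KoeK26} that
\begin{enumerate}[label=(\arabic*)]
\item backwards reachability preserves recognizability, though not
  rationality, and
\item forwards reachability preserves rationality, though not
  recognizability.
\end{enumerate}

Their proof develops closure properties of lc-rational relations and
uses them to handle two kinds of homogeneous systems. It then shows
that any system can be saturated with shortcuts without losing the
diamond property, and that any run of a saturated system can be
rearranged into boundedly many homogeneous phases. Kuske's later work
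on first-order theories \cite{Kus26} follows the same plan. We know of
no other proof.

In this paper, we reprove all the above statements on trace-pushdown
systems, including the time bounds (Theorems~\ref{thm:main}
and~\ref{thm:closure}, Proposition~\ref{prop:negative}). We fix a word
that represents the pushdown and move through it from left to
right. The current letter is either \emph{skipped}, and then stays on
the pushdown for good, or it is \emph{rewritten} by a run of the
ordinary word-based system. Rewriting is allowed only if the letter is
independent of all letters skipped so far. We show that
\begin{enumerate}[label=(\roman*)]
\item every run is realized by such a scan, whichever representative
  we start from (Proposition~\ref{prop:scan}),
\item in a shortest scan, the non-empty words produced by rewriting
  begin with pairwise independent letters, so there are only boundedly
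  many of them (Proposition~\ref{prop:pushes}), and
\item a finite transducer can perform such a scan, since B\"uchi's
  theorem allows it to generate each of these words letter by letter
  (Lemmas~\ref{lem:complete} and~\ref{lem:sound}).
\end{enumerate}
Left-closedness needs no separate argument because the representative
in (i) is arbitrary.

Several ingredients are borrowed. Scans are modelled on leftmost
derivations of context-free grammars. Keeping a pushdown of bounded
height in the finite control is a standard device, familiar from the
regularity of non-self-embedding grammars \cite{Cho59}. K\"ocher and
Kuske already use the diamond property to move a transition to the
front of a run \cite[Lemma~5.9]{KoeK26}. They also let a transducer
remember the letters that depend on its output
\cite[Lemma~4.13]{KoeK26}, and our Theorem~\ref{thm:closure} is
deduced essentially as in their paper. Our contribution is the normal
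form given by (i) and (ii) and the transducer that results from it. No
result of \cite{KoeK26} is used, and we include a proof of the version
of B\"uchi's theorem that we need.

\section{Preliminaries}

We follow the notation of \cite{KoeK26}.

\subparagraph{Trace Theory}
Throughout, $\cD=(A,D)$ is a \emph{dependence alphabet}: $A$ is a
finite non-empty set and $D$ is a reflexive and symmetric relation on
it. For $w\in A^*$, the set $D(w)$ consists of the letters $b$ with
$(a,b)\in D$ for some letter $a$ of $w$. Words $u$ and $v$ are
\emph{independent}, written $u\parallel v$, if no letter of $u$ lies
in $D(v)$. This relation is symmetric. The congruence $\sim$ on $A^*$
is generated by $ab\sim ba$ for independent letters $a$ and $b$. Its
classes $[w]$ are the \emph{traces}, and they form the monoid $\bM$.

We need one standard property of $\bM$, a special case of
cancellativity and Levi's lemma (see \cite{DieR95}). For $a,b\in A$
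and $s,t\in\bM$ with $[a]s=[b]t$, we have
\begin{equation}\label{eq:levi}
  \begin{cases}
    a=b\text{ and }s=t & \text{if }(a,b)\in D\,,\\
    s=[b]s'\text{ and }t=[a]s'\text{ for some }s'\in\bM
      & \text{if }a\parallel b\,.
  \end{cases}
\end{equation}

The \emph{twin index} $\TI(\cD)$ counts the sets $D(a)$ with $a\in A$,
and the \emph{set twin index} $\TI_*(\cD)$ counts the sets $D(w)$ with
$w\in A^*$. The \emph{independence number} $\alpha=\alpha(\cD)$ is the
largest number of pairwise independent letters. Independent letters
$a,b$ satisfy $D(a)\ne D(b)$, and each set $D(w)$ is a union of sets
$D(a)$. Hence $\alpha\le\TI(\cD)$ and $\TI_*(\cD)\le2^{\TI(\cD)}$.

\subparagraph{Automata and Transducers}
An NFA $\autA$ over $A$ accepts the language $L(\autA)$. A
\emph{transducer} $\autT$ is a finite automaton with transition labels
of the form $(a,\eps)$, $(\eps,a)$, or $(\eps,\eps)$, where $a\in A$.
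It accepts a relation $R(\autT)\subseteq A^*\times A^*$. In both
cases, the size $\|\cdot\|$ is the number of states plus $|A|$. The
usual product construction yields, in polynomial time, NFAs for the
image and the preimage of $L(\autA)$ under $R(\autT)$
(cf.~\cite[Cor.~III.4.2]{Ber79}).

\subparagraph{Trace Languages and Trace Relations}
For a language $L$ and a word relation $R$, let
$[L]=\{[u]\mid u\in L\}$ and $[R]=\{([u],[v])\mid(u,v)\in R\}$. An NFA
is \emph{closed} if its language is a union of $\sim$-classes. A set
of traces is \emph{rational} if it equals $[L(\autA)]$ for some NFA
$\autA$, and \emph{recognizable} if $\autA$ can be chosen closed.

A transducer $\autT$ is \emph{left-closed} if, whenever $u\sim u'$ and
$(u',v')\in R(\autT)$, there is a word $v\sim v'$ with
$(u,v)\in R(\autT)$. The trace relations $[R(\autT)]$ with $\autT$
left-closed are called \emph{lc-rational}.

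\section{Trace-Pushdown Systems and Their Word Semantics}

A \emph{pushdown system} $\autP=(Q,\Delta)$ has a finite non-empty set
of states $Q$ and a finite set of transitions
$\Delta\subseteq Q\times A\times A^*\times Q$. Its size is
$\|\autP\|=|Q|+|A|+k\cdot|\Delta|$, where $k\ge1$ is least with
$\Delta\subseteq Q\times A\times A^{<k}\times Q$. A transition
$(p,a,w,q)$ \emph{reads} the letter $a$. It induces the steps
\[
  (p,au)\to(q,wu)\quad(u\in A^*)
  \qquad\text{and}\qquad
  (p,[a]s)\vdash(q,[w]s)\quad(s\in\bM)
\]
of the \emph{word semantics} and of the \emph{trace semantics},
respectively. A \emph{run} is a sequence of $\vdash$-steps, each given
together with its transition. A \emph{word run} is such a sequence of
$\to$-steps. Every word run induces a run, and both kinds remain valid
if a fixed word is appended to the bottom of the pushdown.

\begin{definition}[\cite{KoeK26}]
  A pushdown system $\autP=(Q,\Delta)$ is a \emph{trace-pushdown
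    system} over $\cD$ if it has the following two properties.
  \begin{enumerate}[leftmargin=3em]
  \item[(P1)] If $(p,a,w,q)\in\Delta$, then $D(w)\subseteq D(a)$.
  \item[(P2$'$)] If $(p,a,v,q),(q,b,w,r)\in\Delta$ and
    $av\parallel bw$, then some $q'\in Q$ satisfies
    $(p,b,w,q'),(q',a,v,r)\in\Delta$.
  \end{enumerate}
\end{definition}

From now on, $\autP$ denotes a trace-pushdown system. The problem is
to describe, for $p,q\in Q$, the relation
\[
  \reach_{p,q}(\autP)=\{(s,t)\in\bM^2\mid(p,s)\vdash^*(q,t)\}\,.
\]
We will do so in terms of the word languages
\[
  W(p,a,r)=\{w\in A^*\mid(p,a)\to^*(r,w)\}
  \qquad(p,r\in Q,\ a\in A)\,.
\]
Property (P1) is used only through the following observation.

\begin{lemma}\label{lem:inherit}
  If $w\in W(p,a,r)$, $x\in A^*$, and $a\parallel x$, then
  $w\parallel x$.
\end{lemma}

\begin{proof}
  By (P1), a step does not enlarge the set of letters that depend on
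  the pushdown content. So $D(w)\subseteq D(a)$, and $D(a)$ contains
  no letter of $x$.
\end{proof}

The next lemma is B\"uchi's theorem in its polynomial-time form. It
holds for every pushdown system and does not involve traces. The proof
is the classical one (cf.~\cite{Buc64,Cau92,FinWW97}). For a state $n$
of an NFA, $L(n)$ denotes the language accepted from $n$.

\begin{lemma}\label{lem:buchi}
  The languages $W(p,a,r)$ are regular.

  More precisely, in time polynomial in $\|\autP\|$, one can compute
  an NFA $\autN$ with states $\iota(p,a,r)$ such that
  $L(\iota(p,a,r))=W(p,a,r)$ for all $p,r\in Q$ and $a\in A$.
\end{lemma}

\begin{proof}
  View $E=\{(p,a,r)\mid(p,a)\to^*(r,\eps)\}$ as a set of labeled edges
  on $Q$. A word run that empties the pushdown disposes of the initial
  letters one after the other. So $(p,y)\to^*(r,\eps)$ holds iff $y$
  labels an $E$-path from $p$ to $r$. By induction on the length of
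  word runs, $E$ is thus the least set that contains $(p,a,r)$
  whenever $(p,a,w,p')\in\Delta$ and $w$ labels an $E$-path from $p'$
  to $r$. Iterating this rule computes $E$ in polynomial time.

  Form a graph on $Q\times A$ with a $z$-labeled edge from $(r,b)$ to
  $(p,a)$ whenever $(p,a,ybz,p')\in\Delta$ and $(p',y)\to^*(r,\eps)$
  for some $p'$ and $y$. We claim that, for $c\in A$,
  \[
    (p,a)\to^*(r,cz)\iff z\text{ labels a path from }(r,c)\text{ to }(p,a)\,.
  \]
  An edge as above gives $(p,a)\to^*(r,bz)$, and chaining these word
  runs proves ``$\Leftarrow$''. For ``$\Rightarrow$'', use induction
  on the length of the word run. Length $0$ corresponds to the empty
  path. Otherwise, let $(p,a,w,p')$ be the first transition. Write
  $w=ybz_2$, where $b$ is at the last position of $w$ that ever comes
  to the top. Then $z=z_1z_2$, and there is a state $r'$ with
  $(p',y)\to^*(r',\eps)$ and with a shorter word run
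  $(r',b)\to^*(r,cz_1)$. This gives a $z_1$-labeled path from $(r,c)$
  to $(r',b)$, followed by a $z_2$-labeled edge to $(p,a)$.

  To accept $W(p,a,r)$, add to the graph a vertex $\iota(p,a,r)$ with
  a $c$-labeled edge to $(r,c)$ for each $c\in A$. Make $(p,a)$ final,
  and make $\iota(p,a,r)$ final iff $(p,a,r)\in E$. Subdivide the
  edges, eliminate $\eps$-edges, and let $\autN$ be the disjoint union
  of the resulting NFAs.
\end{proof}

\section{One Scan Computes the Reachability Relation}

The following is \cite[Thm.~5.1]{KoeK26}, where the time bound is
$\|\autP\|^{\mathrm{poly}(\TI(\cD))}$.

\begin{theorem}\label{thm:main}
  For every trace-pushdown system $\autP=(Q,\Delta)$ over $\cD$ and
  all $p,q\in Q$, the relation $\reach_{p,q}(\autP)$ is lc-rational.

  More precisely, a left-closed transducer $\autT$ with
  $[R(\autT)]=\reach_{p,q}(\autP)$ can be computed from $\cD$,
  $\autP$, $p$, and $q$ in time polynomial in
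  $\TI_*(\cD)\cdot\|\autP\|^{\alpha(\cD)}$, hence in time
  $\|\autP\|^{O(\TI(\cD))}$.
\end{theorem}

The proof is a cycle of implications. A run yields a scan
(Section~\ref{ssec:scan}), a scan with few pushes yields a path of the
transducer, and a path of the transducer yields a run
(Section~\ref{ssec:transducer}).

\subsection{From runs to scans}\label{ssec:scan}

A scan works on triples $(x,p,u)\in A^*\times Q\times A^*$. One should
think of the configuration $(p,[xu])$, in which the letters of $x$
will never be read.

\begin{definition}
  A \emph{scan} is a sequence of moves of the following two kinds,
  where $a\in A$:
  \begin{align*}
    &\text{\emph{skip:}} & (x,p,au)&\scan(xa,p,u)\,,\\
    &\text{\emph{rewrite:}} & (x,p,au)&\scan(x,r,wu)
      \quad\text{if }a\parallel x\text{ and }w\in W(p,a,r)\,.
  \end{align*}
  A rewrite with $w\ne\eps$ is called a \emph{push}.
\end{definition}

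\begin{example}
  Let $A=\{a,b,c\}$, with $b$ and $c$ the only independent letters,
  and let the transitions be $(p,a,abc,p)$, $(p,a,\eps,q)$, and
  $(q,c,\eps,q)$. Then $W(p,a,q)=(bc)^*$, because the word semantics
  cannot get past a letter~$b$. The trace semantics can, and
  $(p,[a])\vdash^*(q,[bb])$ is witnessed by the scan
  \[
    (\eps,p,a)\scan(\eps,q,bcbc)\scan(b,q,cbc)\scan(b,q,bc)
    \scan(bb,q,c)\scan(bb,q,\eps)\,.
  \]
  Only its first move is a push.
\end{example}

The next proof is the only place where (P2$'$) is needed.

\begin{proposition}\label{prop:scan}
  Let $x,u\in A^*$. Suppose some run from $(p,[u])$ to $(q,t)$ reads
  only letters that are independent of $x$. Then
  $(x,p,u)\scan^*(xv,q,\eps)$ for some word $v$ with $[v]=t$.
\end{proposition}

\begin{proof}
  We use induction on the length $n$ of the run and, for fixed $n$,
  on~$|u|$. If $u=\eps$, then no transition applies and the empty scan
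  does the job.

  So let $u=au'$ with $a\in A$. Let $\delta_i=(p_{i-1},a_i,w_i,p_i)$
  for $1\le i\le n$ be the transitions of the run, where $p_0=p$ and
  $p_n=q$. Choose $m\in\{0,\dots,n\}$ maximal with
  $a_1\cdots a_m\parallel a$. By Lemma~\ref{lem:inherit},
  $a_iw_i\parallel a$ for all $i\le m$.

  The first $m$ steps leave the letter $a$ in place. That is, for
  $i\le m$, the pushdown holds a trace $[a]s_i$ after $i$ steps, where
  $s_0=[u']$ and
  \begin{equation}\label{eq:below}
    s_{i-1}=[a_i]s_i'\,,\quad s_i=[w_i]s_i'
    \quad\text{for some }s_i'\in\bM\qquad(1\le i\le m)\,.
  \end{equation}
  Indeed, if step $i$ turns $[a]s_{i-1}=[a_i]s$ into $[w_i]s$, then
  \eqref{eq:levi} gives $s_{i-1}=[a_i]s_i'$ and $s=[a]s_i'$. So the
  result is $[w_ia]s_i'=[a][w_i]s_i'$.

  \medskip\noindent\textbf{Case 1: $m=n$.}
  Then $t=[a]s_n$. By \eqref{eq:below}, the same transitions form a
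  run from $(p,[u'])$ to $(q,s_n)$, and they read only letters
  independent of $xa$. A skip and the induction hypothesis give
  \[
    (x,p,au')\scan(xa,p,u')\scan^*(xav',q,\eps)
  \]
  with $[v']=s_n$. Take $v=av'$.

  \medskip\noindent\textbf{Case 2: $m<n$.}
  Step $m+1$ reads from $[a]s_m$ a letter that depends on $a$. By
  \eqref{eq:levi}, this letter is $a$, and the step leads to
  $(p_{m+1},[w]s_m)$ with $w=w_{m+1}$. In particular,
  $a\parallel x$. Lemma~\ref{lem:inherit} also turns
  $a_iw_i\parallel a$ into $a_iw_i\parallel aw$ for $i\le m$. We can
  therefore use (P2$'$) to exchange $\delta_{m+1}$ with
  $\delta_m,\dots,\delta_1$ in turn. This yields states
  $r_0,\dots,r_m$ with $r_m=p_{m+1}$,
  \[
    (p,a,w,r_0)\in\Delta\,,\quad\text{and}\quad
    (r_{i-1},a_i,w_i,r_i)\in\Delta\quad(1\le i\le m)\,.
  \]
  Since $[w]$ commutes with $[a_i]$ and with $[w_i]$, it follows from
  \eqref{eq:below} that
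  \[
    (r_0,[wu'])=(r_0,[w]s_0)\vdash(r_1,[w]s_1)\vdash\cdots
    \vdash(r_m,[w]s_m)\,.
  \]
  Append the last $n-m-1$ steps of the given run. The result is a run
  of length $n-1$ from $(r_0,[wu'])$ to $(q,t)$ that reads only
  letters independent of $x$. A rewrite and the induction hypothesis
  give
  \[
    (x,p,au')\scan(x,r_0,wu')\scan^*(xv,q,\eps)
  \]
  with $[v]=t$.
\end{proof}

\begin{proposition}\label{prop:pushes}
  A shortest scan from $(\eps,p,u)$ to $(v,q,\eps)$ contains at most
  $\alpha$ pushes.
\end{proposition}

\begin{proof}
  Consider a push $(x,r,ay)\scan(x,r',czy)$ in this scan, where
  $c\in A$ and $cz\in W(r,a,r')$. It is not the last move, since
  $czy\ne\eps$. If the next move rewrote $c$ by some
  $w\in W(r',c,r'')$, then $wz\in W(r,a,r'')$, and one rewrite could
  replace both moves. So the next move skips $c$.

  By Lemma~\ref{lem:inherit}, $c\parallel x$. But $x$ contains the
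  letters skipped right after all earlier pushes. Hence the letters
  $c$ that belong to the different pushes are pairwise independent,
  and in particular distinct.
\end{proof}

\subsection{Performing a scan with finite memory}\label{ssec:transducer}

Fix $p,q\in Q$, and let $N$ be the set of states of the NFA $\autN$
from Lemma~\ref{lem:buchi}, disjoint from $A$. Set $L(a)=\{a\}$ for
$a\in A$. For a word $\sigma=\sigma_1\cdots\sigma_j$ over $A\cup N$,
set $L(\sigma)=L(\sigma_1)\cdots L(\sigma_j)$, so that
$L(\eps)=\{\eps\}$.

The transducer outputs the skipped letters. Of the word $x$ skipped so
far, it remembers only $D(x)$. Instead of a pushed word, it stores a
state of $\autN$, and it guesses the letters of that word when they
are needed.

Formally, the states of $\autT$ are the triples $(r,B,\sigma)$ with
$r\in Q$, $B=D(x)$ for some $x\in A^*$, and $\sigma\in(A\cup N)^*$ of
length at most $\alpha+1$. The initial state is $(p,\emptyset,\eps)$,
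and the final states are those of the form $(q,B,\eps)$. For $a\in A$
and $n,n'\in N$, there are the following transitions, provided both
ends are states:
\begin{align*}
  &\text{(T1)} & (r,B,\eps)&\xrightarrow{(a,\eps)}(r,B,a)\\
  &\text{(T2)} & (r,B,n\sigma)&\xrightarrow{(\eps,\eps)}(r,B,an'\sigma)
    &&\text{if $n\xrightarrow{a}n'$ in $\autN$}\\
  &\text{(T3)} & (r,B,n\sigma)&\xrightarrow{(\eps,\eps)}(r,B,\sigma)
    &&\text{if $n$ is final in $\autN$}\\
  &\text{(T4)} & (r,B,a\sigma)&\xrightarrow{(\eps,a)}(r,B\cup D(a),\sigma)\\
  &\text{(T5)} & (r,B,a\sigma)&\xrightarrow{(\eps,\eps)}(r',B,\iota(r,a,r')\,\sigma)
    &&\text{if $a\notin B$ and $r'\in Q$.}
\end{align*}
Transitions (T1)--(T3) fetch the next letter, (T4) skips it, and (T5)
rewrites it.

\begin{lemma}\label{lem:complete}
  If $(\eps,p,u)\scan^*(v,q,\eps)$, then $(u,v)\in R(\autT)$.
\end{lemma}

\begin{proof}
  By Proposition~\ref{prop:pushes}, we can fix a scan with at most
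  $\alpha$ pushes. We follow it move by move and maintain this
  invariant:
  \begin{quote}
    If the scan has reached $(x,r,z)$ after $k$ pushes, then $\autT$
    can reach a state $(r,D(x),\sigma)$ with $\sigma\in N^{\le k}$ on
    a path labeled $(u_1,x)$, where $u=u_1u_2$ and
    $z\in L(\sigma)\,u_2$.
  \end{quote}
  At the start, take $u_1=\sigma=\eps$.

  If another move follows, then $z=az'$ with $a\in A$. Write
  $\sigma=n_1\cdots n_j$ and $z=y_1\cdots y_ju_2$ with
  $y_i\in L(n_i)$. Use (T3) to remove the leading states $n_i$ with
  $y_i=\eps$. If some state remains, then the word $y_i$ of the first
  one begins with $a$. In this case, apply (T2) to the first
  transition of an accepting path for $y_i$. If no state remains, then
  $u_2$ begins with $a$, and we apply (T1). Either way, $\autT$
  arrives at $(r,D(x),a\sigma')$ with $\sigma'\in N^{\le k}$ and
  $z'\in L(\sigma')\,u_2'$, where $u_2'$ is the unread part of $u$.

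  If the move is a skip, apply (T4). If it rewrites $a$ by
  $w\in W(r,a,r')$, then $a\notin D(x)$ and we apply (T5), noting that
  $wz'\in L(\iota(r,a,r')\,\sigma')\,u_2'$. For a push, this restores
  the invariant. If $w=\eps$, then $\iota(r,a,r')$ is final, and we
  remove it again by (T3). No third component along the way is longer
  than $k+1\le\alpha+1$, so all these transitions exist.

  At the end of the scan, $\eps\in L(\sigma)\,u_2$. Hence $u_2=\eps$
  and all states in $\sigma$ are final, so (T3) leads to the final
  state $(q,D(v),\eps)$.
\end{proof}

\begin{lemma}\label{lem:sound}
  If $(u,v)\in R(\autT)$, then $(p,[u])\vdash^*(q,[v])$.
\end{lemma}

\begin{proof}
  Consider a path labeled $(u,x)$ from the initial state to
  $(r,B,\sigma)$. We show by induction on its length that $B=D(x)$ and
  \[
    (p,[u])\vdash^*(r,[xy])\quad\text{for all }y\in L(\sigma)\,.
  \]
  For a final state, this is the assertion of the lemma.

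  The equation $B=D(x)$ is immediate, and so is the case of the empty
  path. For (T1), append $a$ to the bottom of the pushdown throughout
  the run. Transitions (T2) and (T3) replace $L(\sigma)$ by a subset,
  and (T4) does not change the set of words $xy$. For (T5), let
  $w\in W(r,a,r')$ and $y\in L(\sigma)$. From $a\notin B=D(x)$ and
  Lemma~\ref{lem:inherit}, we get $aw\parallel x$. Hence
  \[
    (p,[u])\vdash^*(r,[xay])=(r,[axy])\vdash^*(r',[wxy])=(r',[xwy])\,.
    \qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Combine Proposition~\ref{prop:scan} (for $x=\eps$) with
Lemmas~\ref{lem:complete} and~\ref{lem:sound}. For every word $u$ and
every trace $t$, this gives
\begin{equation}\label{eq:main}
  (p,[u])\vdash^*(q,t)\iff
  \exists v\in A^*\colon(u,v)\in R(\autT)\text{ and }[v]=t\,.
\end{equation}
Thus $[R(\autT)]=\reach_{p,q}(\autP)$. The left-hand side of
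\eqref{eq:main} depends on $u$ only through $[u]$. So the same is true
of the right-hand side, which says that $\autT$ is left-closed.

The transducer has at most $|Q|\cdot\TI_*(\cD)\cdot(1+|A|+|N|)^{\alpha+1}$
states, and $|N|$ is polynomial in $\|\autP\|$. The sets $D(x)$ are
found by closing $\{\emptyset\}$ under the maps $B\mapsto B\cup D(a)$,
and $\alpha$ is found by testing sets of letters of increasing
size. The transitions are then read off from (T1)--(T5). All this
takes time polynomial in $\TI_*(\cD)\cdot\|\autP\|^\alpha$. Since
$\|\autP\|\ge2$, this product is at most $\|\autP\|^{2\TI(\cD)}$.\qed

\section{Forwards and Backwards Reachability Sets}

For $\cL\subseteq\bM$ and $p,q\in Q$, let
\begin{align*}
  \mathrm{pre}_{p,q}(\cL)&=\{s\in\bM\mid\exists t\in\cL\colon(p,s)\vdash^*(q,t)\}\,,\\
  \mathrm{post}_{p,q}(\cL)&=\{t\in\bM\mid\exists s\in\cL\colon(p,s)\vdash^*(q,t)\}\,.
\end{align*}
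We now obtain \cite[Thm.~6.1]{KoeK26}, again with the smaller
exponent.

\begin{theorem}\label{thm:closure}
  Let $\autP=(Q,\Delta)$ be a trace-pushdown system over $\cD$, let
  $p,q\in Q$, and let $\autB$ be an NFA.
  \begin{enumerate}[label=(\arabic*)]
  \item If $\autB$ is closed, then $\mathrm{pre}_{p,q}([L(\autB)])$ is
    recognizable. More precisely, one can compute a closed NFA $\autA$
    such that $[L(\autA)]$ is this set.
  \item The set $\mathrm{post}_{p,q}([L(\autB)])$ is rational. More
    precisely, one can compute an NFA $\autC$ such that $[L(\autC)]$
    is this set.
  \end{enumerate}
  Both computations take time polynomial in
  $\|\autP\|^{\TI(\cD)}+\|\autB\|$.
\end{theorem}

\begin{proof}
  Let $\autA$ accept the preimage and $\autC$ the image of $L(\autB)$
  under $R(\autT)$, where $\autT$ is the transducer constructed
  above. The time bound follows from Theorem~\ref{thm:main}, and (2)
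  is immediate from \eqref{eq:main}.

  If $\autB$ is closed, then $v\in L(\autB)$ is equivalent to
  $[v]\in[L(\autB)]$. So \eqref{eq:main} shows that $u\in L(\autA)$
  holds iff $[u]\in\mathrm{pre}_{p,q}([L(\autB)])$. In particular,
  $\autA$ is closed, which proves (1).
\end{proof}

Consequently, for a fixed dependence alphabet, one can decide in
polynomial time whether $\{q\}\times[L(\autB)]$ with $\autB$ closed is
reachable from $\{p\}\times[L(\autB')]$ with $\autB'$ any NFA: it
suffices to test whether $L(\autA)\cap L(\autB')\ne\emptyset$.

The two remaining preservation properties are known to fail
\cite{KoeK25,KoeK26}. One transition suffices to refute both.

\begin{proposition}\label{prop:negative}
  There are a trace-pushdown system with a single state $p$, a
  recognizable set $\mathcal K$, and a rational set $\cL$ such that
  $\mathrm{post}_{p,p}(\mathcal K)$ is not recognizable and
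  $\mathrm{pre}_{p,p}(\cL)$ is not rational.
\end{proposition}

\begin{proof}
  Let $A=\{\#,a,b,c,d\}$. Let $\#$ depend on all letters, let $a$
  depend on $b$, and let all other pairs of distinct letters be
  independent. The only transition is $(p,\#,\#cd,p)$. Then (P1) holds
  as $D(\#)=A$, and (P2$'$) is vacuous. From $(p,[\#u])$, one reaches
  exactly the configurations $(p,[\#c^kd^ku])$ with $k\ge0$.

  Let $\mathcal K=\{[\#]\}$. The words in $\#c^*d^*$ whose trace lies
  in $\mathrm{post}_{p,p}(\mathcal K)$ form the non-regular language
  $\{\#c^kd^k\mid k\ge0\}$. So $\mathrm{post}_{p,p}(\mathcal K)$ is
  not recognizable.

  Let $\cL=[\#(ac)^*(bd)^*]=\{[\#c^md^na^mb^n]\mid m,n\ge0\}$. For
  $u\in\{a,b\}^*$, we have $[\#u]\in\mathrm{pre}_{p,p}(\cL)$ iff
  $u=a^kb^k$ for some $k$. Moreover, $\#u$ is the only representative
  of its trace. So every language $H$ with
  $[H]=\mathrm{pre}_{p,p}(\cL)$ satisfies
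  $H\cap\#\{a,b\}^*=\{\#a^kb^k\mid k\ge0\}$ and is therefore not
  regular.
\end{proof}

\section{Conclusion}

The theorem of K\"ocher and Kuske follows from B\"uchi's theorem for
words and two facts about scans. The diamond property (P2$'$) lets us
treat the letters of the pushdown in the order of any fixed
representative. Property (P1) forces the first letters of the words
pushed in a shortest scan to be pairwise independent, which bounds the
memory of the transducer.

Our transducer has at most $\TI_*(\cD)\cdot\|\autP\|^{O(\alpha(\cD))}$
states. We do not know whether the exponent of $\|\autP\|$ can be made
independent of the dependence alphabet.

\end{document}
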